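\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ratrk}{rat.rk}
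\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title{Quasi-monomiality follows from local vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Xu's theorem that the log canonical
threshold of a graded sequence of ideals on a klt pair is computed by a
quasi-monomial valuation. The proof applies to every valuation computing the
threshold, and hence to every minimizer of the normalized volume. Beyond
resolution of singularities and the foundational results of Jonsson and
Musta\c{t}\u{a} on valuations, it uses one application of local vanishing for
multiplier ideals and a count of lattice points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic $0$. The purpose
of this note is to prove the main theorem of \cite{Xu20} without the minimal
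model program, complements, or complex analysis.

\subsection{Valuations computing log canonical thresholds}

We prove the theorem in the following stronger form.

\begin{thm}[{cf.\ \cite[Conjecture B]{JM12}, \cite[Theorem 1.1]{Xu20}}]
\label{t-main}
Let $(X,\Delta)$ be a klt pair and $\fa_\bullet$ a graded sequence of ideals on
$X$, not all zero. Assume that
\[
\lct(X,\Delta;\fa_\bullet)
=\inf_{w\in\Val_X}\frac{A_{X,\Delta}(w)}{w(\fa_\bullet)}
\]
is finite. Then the infimum is attained, and every valuation attaining it is
quasi-monomial.
\end{thm}

Xu's theorem asserts that some quasi-monomial valuation attains the infimum.
(If all the ideals are zero, or the infimum is $+\infty$, then any divisorial
valuation does so.) Theorem \ref{t-main} gives at once the following result,
which was conjectured by Chi Li.

\begin{thm}[{\cite[Theorem 1.2]{Xu20}}]\label{t-minimizer}
If $v$ minimizes the normalized volume of a klt singularity $x\in(X,\Delta)$,
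then $v$ is quasi-monomial.
\end{thm}

The results of \cite{Xu20} on families of singularities are not treated here.

\subsection{Earlier proofs and the present one}

Jonsson and Musta\c{t}\u{a} \cite{JM12} showed that on a regular scheme the
infimum is attained by a real valuation. They proved quasi-monomiality in
dimension two, following ideas of \cite{FJ05}. We know of two earlier proofs in
arbitrary dimension.

Xu \cite{Xu20} approximates a computing valuation by Koll\'ar components, whose
construction rests on \cite{BCHM10}. Birkar's boundedness of complements
\cite{Bir19} and inversion of adjunction make these components log canonical
places of a bounded family of pairs. The limit is then studied on a log
resolution of the family.

Recently Bao, Guan, Mi, Sun, Yuan and Zhou \cite{BGMSYZ} proved that on a
regular scheme every valuation computing an asymptotic jumping number is
quasi-monomial. This is the strong version of \cite[Conjecture 7.4]{JM12}. As
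outlined in \cite[\S1.3]{BGMSYZ}, they reduce to affine space by
\cite[Theorem 7.6]{JM12}, reduce further to Zhou valuations (see
\cite{BGZ25}), and pass to the ring of holomorphic germs. There they derive a
division property from a characterization of Zhou valuations, the strong
openness theorem \cite{GZ15} and Skoda's $L^2$ division theorem. They finish by
counting in the value semigroup.

\medskip

Our proof also consists of a division statement and a count. Let $v$ compute
the threshold. Let $R$ be the local ring at its center on a suitable
resolution, and let $G$ be the graded ring of $R$ with respect to $v$. We show
that there is one nonzero homogeneous element $\bar q\in G$ such that, for
every homogeneous fraction $h$ of $G$ and every $N\ge1$,
\begin{equation}\label{e-cusp}
h^N,\ h^{N+1}\in G\quad\Longrightarrow\quad \bar q\,h\in G.
\end{equation}
This comes from a single short exact sequence on a log resolution (Lemma
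\ref{l-division}). It follows that the value semigroup contains a translate of
its saturation. Hence the colength of $\{f\in R\mid v(f)>m\}$ is $O(m^r)$,
where $r$ is the rational rank of $v$. By Izumi's inequality this colength is
at least a positive multiple of $m^{\dim R}$. So $r=\dim R$, and $v$ is
quasi-monomial.

The simplification lies in \eqref{e-cusp}, which is proved directly for the
given valuation, over the given field. No limit of valuations is taken after
$v$ has been found. The reduction to affine space, the theory of Zhou
valuations and both analytic theorems are not needed.

\begin{rem}
The work closest to ours is \cite{BGMSYZ}, and we claim novelty only for the
proof. Quasi-monomiality of every computing valuation on a regular scheme, the
plan of combining division with a semigroup count, and the use of a product of
functions whose values form a rational basis of the value group all appear
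there. The use of an auxiliary ideal $\fq$ to change the birational model is
from \cite{JM12}. The exact sequence in Lemma \ref{l-division} is a simple
instance of the method behind the algebraic proof of Skoda's theorem
\cite[\S9.6]{Laz04} and the summation formula for multiplier ideals
\cite{Mus02,JoM08}; see also \cite{Tak06}.
\end{rem}

\section{Preliminaries}

\noindent{\bf Notation and Conventions:}
Our terminology for pairs and multiplier ideals follows \cite{KM98} and
\cite{Laz04}. Schemes are integral, separated and essentially of finite type
over $k$, so both varieties and their germs are allowed. Log resolutions are
projective. A graded sequence $\fa_\bullet=\{\fa_m\}_{m\ge1}$ satisfies
$\fa_m\fa_{m'}\subset\fa_{m+m'}$, and we assume that some $\fa_m$ is nonzero.

\subsection{Valuations}

We write $\Val_X$ for the set of nontrivial real valuations of $K(X)$ that are
trivial on $k$ and have a center on $X$. A valuation $v$ is evaluated on ideals
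and $\bQ$-Cartier divisors through local equations at its center, and
\[
v(\fa_\bullet)=\inf_m \frac{v(\fa_m)}{m}
=\lim_{m\to\infty,\ \fa_m\ne0}\frac{v(\fa_m)}{m}.
\]
A quotient with denominator $v(\fa_\bullet)=0$ is read as $+\infty$. The
residue field of $v$ is denoted by $k_v$, and $\ratrk(v)$ is the dimension of
the $\bQ$-span of its value group.

Let $Y$ be regular. The log discrepancy of $v\in\Val_Y$ is
\begin{equation}\label{e-A}
A_Y(v)=\sup_{(W,E)}v(K_{W/Y}+E)\in(0,+\infty].
\end{equation}
Here $W\to Y$ is proper and birational, $W$ is regular, and $E$ is a reduced
simple normal crossing (snc) divisor containing the exceptional locus. The
number $A_Y(v)$ depends only on $v$ and the local ring at its center, and
$A_Y(v)=A_W(v)+v(K_{W/Y})$; see \cite[\S5]{JM12}. If $(X,\Delta)$ is klt,
$\mu\colon Y\to X$ is a log resolution and
$K_Y+\Delta_Y=\mu^*(K_X+\Delta)$, then $\Val_X=\Val_Y$ and
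\[
A_{X,\Delta}(v)=A_Y(v)-v(\Delta_Y)>0 .
\]

We need two standard inequalities.

\begin{prop}\label{p-standard}
Let $Y$ be regular, $v\in\Val_Y$, and let $(R,\fm,\kappa)$ be the local ring at
the center of $v$.
\begin{enumerate}
\item {\rm(Abhyankar; \cite[Proposition 2.8]{ELS03},
\cite[Proposition 3.7]{JM12})} We have
$\ratrk(v)+\trdeg(k_v/\kappa)\le\dim R$, with equality if and only if $v$ is
quasi-monomial.
\item {\rm(Izumi; \cite[Proposition 5.10]{JM12})} If $A_Y(v)<\infty$, then
$v(f)\le A_Y(v)\cdot\ord_\fm(f)$ for all nonzero $f\in R$.
\end{enumerate}
\end{prop}

\subsection{Multiplier ideals}\label{ss-multiplier}

Let $U=\Spec R$ be regular, and let $W\to U$ be a log resolution of nonzero
ideals $\fb_1,\dots,\fb_p$. Thus $\fb_i\cO_W=\cO_W(-F_i)$, and the $F_i$ and
the exceptional locus are supported on a reduced snc divisor $E$. For
$c_i\in\bQ_{\ge0}$, the multiplier ideal is
\[
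\cJ(\fb_1^{c_1}\cdots\fb_p^{c_p})
=H^0\big(W,\cO_W(K_{W/U}-\lfloor \textstyle\sum c_iF_i\rfloor)\big)
\subset H^0\big(W,\cO_W(K_{W/U})\big)=R.
\]

\begin{thm}[{Local vanishing, \cite[Theorem 9.4.1]{Laz04}}]\label{t-vanishing}
In this setting,
\[
H^1\big(W,\cO_W(K_{W/U}-\lfloor \textstyle\sum c_iF_i\rfloor)\big)=0.
\]
\end{thm}

This is a case of the relative Kawamata--Viehweg vanishing theorem
\cite[Theorem 1-2-3]{KMM87}, because $-\sum c_iF_i$ is nef over $U$. It passes
from varieties to their local rings by flat base change.

If $D$ is a $\bQ$-divisor supported on $E$, then $\lfloor D\rfloor\ge D-E$. So
for $v\in\Val_U$, formula \eqref{e-A} gives
\begin{equation}\label{e-estimate}
v(g)\ge v(D)-A_U(v)\qquad\text{for all }
g\in H^0\big(W,\cO_W(K_{W/U}-\lfloor D\rfloor)\big).
\end{equation}

\subsection{Jumping numbers}

Let $\fq$ be a nonzero ideal on a regular scheme $Y$. For a nonzero ideal $\fa$
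and a graded sequence $\fa_\bullet$, put
\[
\lct^\fq(\fa)=\inf\{c\in\bQ_{>0}\mid \fq\not\subset\cJ(\fa^c)\}>0,\qquad
\lct^\fq(\fa_\bullet)=\sup_{m:\ \fa_m\ne0} m\cdot\lct^\fq(\fa_m).
\]
Both earlier proofs also start from the next theorem.

\begin{thm}[{\cite[Corollary 6.9 and Theorem 7.3]{JM12}}]\label{t-JM}
We have
\[
\lct^\fq(\fa_\bullet)=\inf_{w\in\Val_Y}\frac{A_Y(w)+w(\fq)}{w(\fa_\bullet)}.
\]
If this number is finite, then some $v\in\Val_Y$ computes it, that is, attains
the infimum.
\end{thm}

We shall use only the following property of a computing valuation.

\begin{defn}\label{d-critical}
Let $R$ be a regular local ring, $U=\Spec R$, and $0\ne q\in R$. A valuation
$v\in\Val_U$ centered at the closed point is \emph{$q$-critical} if
$A_U(v)<\infty$ and, for every $\epsilon>0$, there are a nonzero ideal
$\fa\subset R$ and $c\in\bQ_{>0}$ such that
\begin{equation}\label{e-critical}
q\in\cJ(\fa^c)\qquad\text{and}\qquad c\cdot v(\fa)>A_U(v)+v(q)-\epsilon .
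\end{equation}
\end{defn}

\begin{lem}\label{l-critical}
Assume that $v\in\Val_Y$ computes $\lambda=\lct^\fq(\fa_\bullet)<\infty$, and
let $R$ be the local ring at its center. Then $v$ is $q$-critical for any
$q\in\fq R$ with $v(q)=v(\fq)$.
\end{lem}

\begin{proof}
We have $A_Y(v)+v(q)=\lambda\, v(\fa_\bullet)<\infty$. Given $\epsilon>0$,
choose a rational number $0<\lambda'<\lambda$ with
$(\lambda-\lambda')v(\fa_\bullet)<\epsilon$. Choose $m$ with $\fa_m\neq0$ and
$m\cdot\lct^\fq(\fa_m)>\lambda'$, and put $\fa=\fa_mR$ and $c=\lambda'/m$. Then
$q\in\cJ(\fa^c)$, and
$c\cdot v(\fa)\ge\lambda'v(\fa_\bullet)>\lambda\,v(\fa_\bullet)-\epsilon$.
\end{proof}

\section{Quasi-monomiality}

Theorem \ref{t-main} will be deduced from the following local statement.

\begin{thm}\label{t-local}
Let $(R,\fm,\kappa)$ be a regular local ring essentially of finite type over
$k$, and let $v$ be a $q$-critical valuation for some $0\ne q\in R$. If $k_v$
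is algebraic over $\kappa$, then $\ratrk(v)=\dim R$.
\end{thm}

We keep these hypotheses until the theorem is proved. Put $U=\Spec R$, and let
$K$ be the fraction field of $R$. Let $\Gamma=v(K^\times)\subset\bR$ be the
value group and $S=v(R\setminus\{0\})$ the value semigroup. For
$\gamma\in\Gamma$, set
\[
G_\gamma=\frac{\{f\in R\mid v(f)\ge\gamma\}}{\{f\in R\mid v(f)>\gamma\}}
\ \subset\
H_\gamma=\frac{\{f\in K\mid v(f)\ge\gamma\}}{\{f\in K\mid v(f)>\gamma\}}.
\]
This defines graded domains $G=\bigoplus G_\gamma\subset H=\bigoplus H_\gamma$
with $G_0=\kappa$ and $H_0=k_v$. The class of $f\in K^\times$ in $H_{v(f)}$ is
denoted by $\bar f$. Every nonzero homogeneous element of $H$ is invertible,
and is a quotient of two homogeneous elements of $G$. Moreover $G_\gamma\ne0$
exactly when $\gamma\in S$.

For $m\ge0$, the ideal $I_m=\{f\in R\mid v(f)>m\}$ contains a power of $\fm$,
since $v(\fm)>0$. Therefore
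\begin{equation}\label{e-length}
\sum_{\gamma\le m}\dim_\kappa G_\gamma=\ell(R/I_m)<\infty .
\end{equation}
In particular, $S\cap[0,m]$ is finite.

\subsection{Division}

\begin{lem}\label{l-division}
Let $h\in H$ be a nonzero homogeneous element. If $h^N,h^{N+1}\in G$ for some
$N\ge1$, then $\bar q\,h\in G$.
\end{lem}

\begin{proof}
Choose $f,g\in R$ with $\bar f=h^N$ and $\bar g=h^{N+1}$, and put
$b=g^N-f^{N+1}$. If $b=0$, then $(g/f)^N=f$, so $g/f\in R$ by normality and
$h\in G$. Assume that $b\ne0$. As $\bar g^N=\bar f^{N+1}$, we have
\[
\delta:=v(b)-Nv(g)>0 .
\]
Put $s=\frac1{N+1}$ and $t=\frac1N-\frac1{N+1}$. Choose $\fa$ and $c$
satisfying \eqref{e-critical} for $\epsilon=t\delta$.

Let $W\to U$ be a log resolution of $\fa$, $(f)$, $(b)$ and $(f^{N+1},b)$.
Write $\fa\cO_W=\cO_W(-F)$ and $(f^{N+1},b)\cO_W=\cO_W(-M)$. On $W$ we have
\[
\dv(f^{N+1})=M+P,\qquad \dv(b)=M+Z .
\]
The divisors $P$ and $Z$ are effective and have disjoint supports, because
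$f^{N+1}$ and $b$ generate $\cO_W(-M)$. Also $v(M)=Nv(g)$ and $v(Z)=\delta$.
For a $\bQ$-divisor $D$, consider the subsheaf
\[
\cL(D)=\cO_W\big(K_{W/U}-\lfloor cF+\tfrac1NM+D\rfloor\big)
\]
of the constant sheaf $K$. The maps $u\mapsto(u,-u)$ and
$(u_1,u_2)\mapsto u_1+u_2$ give a sequence
\begin{equation}\label{e-MV}
0\to\cL(sP+tZ)\to\cL(sP)\oplus\cL(tZ)\to\cL(0)\to0 .
\end{equation}
It is exact away from $P$, where $\cL(sP)=\cL(0)$ and $\cL(sP+tZ)=\cL(tZ)$. By
symmetry it is exact away from $Z$, hence on all of $W$. Since $s+t=\frac1N$,
\[
\tfrac1NM+sP+tZ=s(M+P)+t(M+Z)=\dv(f)+t\dv(b).
\]
Thus $H^1(W,\cL(sP+tZ))=0$ by Theorem \ref{t-vanishing}, and \eqref{e-MV}
stays exact on global sections.

Because $q\in\cJ(\fa^c)$, we have $\dv(q)+K_{W/U}\ge\lfloor cF\rfloor$. Because
$g^N\in(f^{N+1},b)$, we have $\dv(g)\ge\lceil\frac1NM\rceil$. Adding these
inequalities shows that $qg\in H^0(W,\cL(0))$. So we can write
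\[
qg=g_1+g_2,\qquad g_1\in H^0(W,\cL(sP)),\quad g_2\in H^0(W,\cL(tZ)).
\]
Now $cF+\frac1NM+sP=\dv(f)+cF+tM\ge\dv(f)$, so
\[
g_1/f\in H^0(W,\cO_W(K_{W/U}))=R.
\]
On the other hand, \eqref{e-estimate} and \eqref{e-critical} give
\[
v(g_2)\ge c\cdot v(\fa)+v(g)+t\delta-A_U(v)>v(q)+v(g).
\]
Hence $g_1\ne0$ and $\bar q\,\bar g=\bar g_1$. It follows that
$\bar q\,h=\bar q\,\bar g/\bar f=\overline{g_1/f}\in G$.
\end{proof}

\subsection{The value semigroup}

Let $r=\ratrk(v)$, which is at most $\dim R$ by Proposition
\ref{p-standard}(1). Since $S$ generates $\Gamma$, we can choose
$e_1,\dots,e_r\in S$ forming a basis of the $\bQ$-span of $\Gamma$. Fix nonzero
elements $y_i\in G_{e_i}$, and put
\[
y=y_1\cdots y_r,\qquad e=e_1+\dots+e_r,\qquad \gamma_0=v(q)+e .
\]
The \emph{saturation} of $S$ is
\[
\widetilde S=\{\gamma\in\Gamma\mid d\gamma\in S
\text{ for some integer }d\ge1\}.
\]
It consists of those elements of $\Gamma$ that are nonnegative rational
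combinations of elements of $S$.

\begin{prop}\label{p-conductor}
For every $\gamma\in\widetilde S$, we have
$G_{\gamma_0+\gamma}=H_{\gamma_0+\gamma}$.
\end{prop}

\begin{proof}
We first check that $G[1/y]=H$. The degree zero part of $G[1/y]$ is a
$\kappa$-subalgebra of the algebraic extension $k_v$, so it is a field. Let
$0\ne a\in G_\alpha$. For a large integer $j$, the coordinates of $je-\alpha$
in the basis $e_1,\dots,e_r$ are positive. So for some integer $d\ge1$ there is
a monomial $y'$ in $y_1,\dots,y_r$ of degree $d(je-\alpha)$. The element
$a^dy'/y^{dj}$ of $G[1/y]$ is nonzero of degree zero, hence a unit. Thus $a$ is
a unit of $G[1/y]$, which proves that $G[1/y]=H$.

Now let $\gamma\in\widetilde S$ and $0\ne h\in H_\gamma$. Choose $d\ge1$ with
$d\gamma\in S$, and a nonzero $a\in G_{d\gamma}$. Then $h^d/a\in k_v$ is
algebraic over $\kappa=G_0$, so $h$ is integral over $G$. Hence $G[h]$ is a
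finitely generated $G$-submodule of $G[1/y]$, and $y^NG[h]\subset G$ for some
$N\ge1$. In particular, $(yh)^N$ and $(yh)^{N+1}$ lie in $G$. Lemma
\ref{l-division} gives $\bar q\,yh\in G$. Therefore
$H_{\gamma_0+\gamma}=\bar q\,y\,H_\gamma\subset G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-local}]
By Proposition \ref{p-conductor} for $\gamma=0$ and by \eqref{e-length},
\[
[k_v:\kappa]=\dim_\kappa H_{\gamma_0}=\dim_\kappa G_{\gamma_0}<\infty .
\]
The proposition also gives $\gamma_0+\widetilde S\subset S$. Hence
\[
T=\widetilde S\cap[0,1+e]
\]
is a finite set. Choose positive integers $d$ and $C$ such that the coordinates
of all elements of $T$ in the basis $e_1,\dots,e_r$ lie in $\frac1d\bZ$ and
have absolute value at most $C-1$.

Let $m$ be a positive integer, and let $\gamma=\sum c_ie_i\in S\cap[0,m]$,
where $c_i\in\bQ$. Consider
\[
\gamma'=\sum_i\big(c_i-\lfloor c_i\rfloor\big)e_i,\qquad
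\gamma''=\sum_i\Big\lceil\frac{c_i}m\Big\rceil e_i
=\frac\gamma m+\sum_i\Big(\Big\lceil\frac{c_i}m\Big\rceil-\frac{c_i}m\Big)e_i .
\]
Both belong to $\Gamma$, both are nonnegative rational combinations of elements
of $S$, and both are at most $1+e$. So both lie in $T$. From $\gamma'\in T$ we
get $c_i\in\frac1d\bZ$, and from $\gamma''\in T$ we get $|c_i|\le Cm$. Thus
$S\cap[0,m]$ has at most $(2Cdm+1)^r$ elements. Since
$\dim_\kappa G_\gamma\le[k_v:\kappa]$ for all $\gamma$, \eqref{e-length} yields
\[
\ell(R/I_m)\le[k_v:\kappa]\cdot(2Cdm+1)^r .
\]

Put $n=\dim R$ and $A=A_U(v)<\infty$. By Proposition \ref{p-standard}(2), we
have $I_m\subset\fm^{\lceil m/A\rceil}$. As $R$ is regular,
\[
\ell(R/I_m)\ge\binom{\lceil m/A\rceil+n-1}{n}\ge\frac{m^n}{n!\,A^n}.
\]
Letting $m\to\infty$ gives $r\ge n$, and so $r=n$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{t-main}]
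Let $\lambda$ be the infimum. As the pair is klt,
$\lambda\ge m\cdot\lct(X,\Delta;\fa_m)>0$ whenever $\fa_m\ne0$. Theorem
\ref{t-JM} is stated for regular schemes, so we first move the problem to a
resolution.

Let $\mu\colon Y\to X$ be any log resolution of $(X,\Delta)$, and write
$K_Y+\Delta_Y=\mu^*(K_X+\Delta)$. Then $\lfloor\Delta_Y\rfloor\le0$. Put
\[
B=\Delta_Y-\lfloor\Delta_Y\rfloor,\qquad
\fq=\cO_Y(\lfloor\Delta_Y\rfloor),\qquad
\fb_m=\cO_Y(-\lceil mB\rceil)\cdot\sum_{j\ge\lambda m}\fa_j\cO_Y .
\]
The ideals $\fb_m$ form a graded sequence. For $w\in\Val_Y$ and any $p$ with
$\fa_p\ne0$, we have
\[
\lambda m\cdot w(\fa_\bullet)\le\min_{j\ge\lambda m}w(\fa_j)
\le\lceil\lambda m/p\rceil\cdot w(\fa_p).
\]
Divide by $m$, let $m\to\infty$, and take the infimum over $p$. This gives
$w(\fb_\bullet)=\lambda\,w(\fa_\bullet)+w(B)$, and therefore
\[
\frac{A_Y(w)+w(\fq)}{w(\fb_\bullet)}
=\frac{A_{X,\Delta}(w)+w(B)}{\lambda\,w(\fa_\bullet)+w(B)} .
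\]
The right side lies between $1$ and
$A_{X,\Delta}(w)/(\lambda\,w(\fa_\bullet))$, and it equals $1$ exactly when
$A_{X,\Delta}(w)=\lambda\,w(\fa_\bullet)$. So $\lct^\fq(\fb_\bullet)=1$, and
this number is computed by the same valuations as
$\lct(X,\Delta;\fa_\bullet)$. Such a valuation exists by Theorem \ref{t-JM}.

Let $v$ be any valuation computing $\lct(X,\Delta;\fa_\bullet)$. Choose
$u_1,\dots,u_l\in K(X)$ of value $0$ whose residues form a transcendence basis
of $k_v$ over $k$. Since $Y$ was arbitrary, we may assume that each $u_i$
defines a morphism $Y\to\mathbb P^1$. Let $(R,\fm,\kappa)$ be the local ring of
$Y$ at the center of $v$. Then $u_i$ or $u_i^{-1}$ lies in $R$, and it is a
unit there because its value is $0$. Hence $k_v$ is algebraic over $\kappa$.

By Lemma \ref{l-critical} applied to $\fb_\bullet$, the valuation $v$ is
$q$-critical for some $0\ne q\in R$. Theorem \ref{t-local} gives
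$\ratrk(v)=\dim R$, so $v$ is quasi-monomial by Proposition
\ref{p-standard}(1).
\end{proof}

Let $x\in(X,\Delta)$ be a klt singularity of dimension $n$. For a valuation $v$
centered at $x$, put $\fa^v_m=\{f\in\cO_{X,x}\mid v(f)\ge m\}$ and
\[
\vol(v)=\limsup_{m\to\infty}\frac{\ell(\cO_{X,x}/\fa^v_m)}{m^n/n!}.
\]
The normalized volume $\hvol(v)$ is $A_{X,\Delta}(v)^n\vol(v)$ if
$A_{X,\Delta}(v)<\infty$, and $+\infty$ otherwise. Its infimum is finite and
positive \cite{Li18}. The deduction below is the standard one; compare
\cite[Lemma 4.7]{Blu18}.

\begin{proof}[Proof of Theorem \ref{t-minimizer}]
A minimizer $v$ has $A_{X,\Delta}(v)<\infty$ and $\vol(v)>0$. Regard the
$\fa^v_m$ as ideals on $X$ cosupported at $x$. Let $w\in\Val_X$ satisfy
$A_{X,\Delta}(w)<\infty$ and $w(\fa^v_\bullet)>0$. Then $w$ is centered at $x$,
and we rescale it so that $w(\fa^v_\bullet)=1$. For $0\ne f\in\cO_{X,x}$ and
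$j\ge1$ we have $f^j\in\fa^v_{\lfloor jv(f)\rfloor}$, so
$jw(f)\ge\lfloor jv(f)\rfloor$. Thus $w\ge v$ on $\cO_{X,x}$, and
$\vol(w)\le\vol(v)$. Since $\hvol(w)\ge\hvol(v)$, we get
$A_{X,\Delta}(w)\ge A_{X,\Delta}(v)$. As $v(\fa^v_\bullet)\ge1$, this shows
that $v$ computes $\lct(X,\Delta;\fa^v_\bullet)<\infty$. Now apply Theorem
\ref{t-main}.
\end{proof}

\begin{rem}
The argument also covers jumping numbers. Suppose that $X$ is a smooth variety
and that $v$ computes $\lct^\fq(\fa_\bullet)<\infty$. As in the proof of
Theorem \ref{t-main}, choose a resolution $Y\to X$ such that $k_v$ is algebraic
over the residue field of the center of $v$ on $Y$. Then $v$ computes the
jumping number of $\fa_\bullet\cO_Y$ with respect to
$\fq\cdot\cO_Y(-K_{Y/X})$. By Lemma \ref{l-critical}, Theorem \ref{t-local} and
Proposition \ref{p-standard}(1), it is quasi-monomial. By
\cite[Theorem 7.6]{JM12}, the case of affine space implies the strong version
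of \cite[Conjecture 7.4]{JM12} for regular excellent $\bQ$-schemes of finite
dimension. So this result of \cite{BGMSYZ} also receives a proof that does not
use strong openness.
\end{rem}

\end{document}
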